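\documentclass[oneside,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[text={360pt,615pt},centering]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}

\begin{document}

\title[The strict majorant property and one change of sign]
{On the strict majorant property\\ and a single change of sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gressman, Guo, Pierce, Roos and Yung
that the affinely independent subsets of $\Z^d$ are exactly those with the
strict majorant property for every $p>0$. The counterexample for a dependent
set comes from changing one sign at a vertex of a polytope. It works for all
$0<p<2$ at once, and there is no error term to estimate. The same computation
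shows that an infinite set of frequencies fails the property at every
$p\notin 2\N$, and it gives explicit counterexamples on the moment curve.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a question raised by Hardy and Littlewood \cite{HL35}: can
the $L^p$ norm of a trigonometric polynomial decrease when its coefficients are
replaced by majorants? A set $\Ga\subset\Z^d$ has the \emph{strict majorant
property} on $L^p([0,1]^d)$ if this never happens for frequencies in $\Ga$,
that is, if
\begin{equation}\label{smp}
\Big\|\sum_{n\in\Ga}a_n e(n\cdot x)\Big\|_p
\le\Big\|\sum_{n\in\Ga}A_n e(n\cdot x)\Big\|_p
\end{equation}
whenever $a_n,A_n$ are real and $|a_n|\le A_n$. Here
$e(\theta)=e^{2\pi i\theta}$, and $\|f\|_p^p=\int_{[0,1]^d}|f|^p\,dx$ for $p>0$.

When $p\in2\N$, Parseval's identity gives \eqref{smp} for every $\Ga$. Hardy and
Littlewood found a one-dimensional counterexample at $p=3$, and Boas
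\cite{Boa63} treated the other exponents $p\ge1$ outside $2\N$. In two
dimensions, Bennett and Bez \cite{BB12} found counterexamples with frequencies
on the parabola. Which sets admit no counterexample at any exponent? Gressman,
Guo, Pierce, Roos and Yung \cite{GGPRY} proved that they are the affinely
independent sets. Our purpose is to give a simpler proof of their theorem.

\subsection{Main results}

Throughout, $d\ge1$ is an arbitrary integer. All our violations of \eqref{smp}
take the form
\begin{equation}\label{violation}
\Big\|\sum_{n\in\Ga}|a_n|e(n\cdot x)\Big\|_p
<\Big\|\sum_{n\in\Ga}a_n e(n\cdot x)\Big\|_p
\end{equation}
with a finitely supported real sequence $(a_n)$, so no question of convergence
arises when $\Ga$ is infinite.

\begin{thm}\label{thm_main}
Let $\Ga\subset\Z^d$ be non-empty.
\begin{enumerate}
\item[(a)] If $\Ga$ is affinely independent, then it has the strict majorant
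property for every $p>0$.
\item[(b)] If $\Ga$ is affinely dependent, as it must be when $|\Ga|\ge d+2$,
then there is one real sequence $(a_n)_{n\in\Ga}$ that satisfies
\eqref{violation} for every $p\in(0,2)$.
\end{enumerate}
\end{thm}

This contains \cite[Thm.~1]{GGPRY}, where the interval in (b) is $(2m,2m+2)$ for
some integer $m\ge0$ depending on $\Ga$. We find that $m=0$ is always
admissible. Thus the strict majorant property at any one exponent $p<2$ already
forces affine independence.

The other two main theorems of \cite{GGPRY} take one further paragraph each, and
also come out in a stronger form.

\begin{thm}\label{thm_infinite}
Let $\Ga\subset\Z^d$ be infinite. For every integer $m\ge0$ there is a real
sequence $(a_n)_{n\in\Ga}$ that satisfies \eqref{violation} for every
$p\in(0,2m+2)\setminus2\N$.
\end{thm}

Hence an infinite set has the strict majorant property precisely when $p\in2\N$.
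In \cite[Thm.~2]{GGPRY}, violations are obtained on $(2m,2m+2)$ for infinitely
many $m$.

\begin{thm}\label{thm_moment}
Let $\ga(t)=(t,t^2,\dots,t^d)$. Let $m\ge0$ and $k>md$ be integers, and let
$0<r<1/(d+1)$. Then for every $p\in(0,2m+2)\setminus2\N$,
\[
\Big\|1+r\sum_{i=0}^d e(\ga(k+i)\cdot x)\Big\|_p
<\Big\|1-r\sum_{i=0}^d e(\ga(k+i)\cdot x)\Big\|_p .
\]
\end{thm}

This is \cite[Thm.~3]{GGPRY} with $k$ and the coefficients made explicit.

\subsection{Relation to earlier work}

As in \cite{BB12} and \cite{GGPRY}, we expand a $p$-th power by the binomial
series. The proof in \cite{GGPRY} first reduces to sets of full affine
dimension, using lattices and the Hermite normal form. It then describes all
relations among the chosen frequencies by determinants, extracts from a
multinomial expansion the lowest-order term that is sensitive to signs, and
shrinks the coefficients until that term dominates the remainder. We need none
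of these steps, because we choose the frequency about which to expand so that
\emph{all} terms in the difference of the $p$-th powers of the two norms have
the same sign. In particular, uniformity in $p$ is automatic.

The sign mechanism has precedents. Bennett, Bez and Carbery \cite{BBC09} showed
that a Fourier coefficient of $|1+re(n_1x)+re(n_2x)|^p$ can be negative, by
choosing $n_1,n_2$ so that the only products $\binom{p/2}{j}\binom{p/2}{k}$ that
occur have $j,k$ large and of opposite parity. Proposition~\ref{prop_sign} uses
the same device. In \cite{GGPRY} this criterion is applied to the leading term
for the moment curve, and the observation that a primitive relation has an odd
entry also appears there. For $p<2$, Peretz \cite{Per92} proved that among all
power series with prescribed moduli $|a_k|$ and $a_0\ne0$, the series
$-|a_0|+\sum_{k\ge1}|a_k|z^k$ has the largest $p$-means on small circles; this
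is our pattern of signs.

What we add is a geometric condition under which this mechanism gives a strict
inequality, together with the observation that every affinely dependent set
contains a configuration satisfying it. For part (a) we keep the two ingredients
of \cite{GGPRY}, invariance under phases and monotonicity in the moduli, but
obtain them from a translation and the maximum principle. No result of the
papers above is used in our proofs.

\subsection{Notation}

For $s\in\R$ we write $\binom{s}{j}=s(s-1)\cdots(s-j+1)/j!$, with
$\binom{s}{0}=1$. For $n\in\Z^d$ let $\widetilde n=(1,n)\in\Z^{d+1}$. A set
$\Ga$ is \emph{affinely independent} if the vectors $\widetilde n$, $n\in\Ga$,
are linearly independent, which forces $|\Ga|\le d+1$. Since these vectors are
integral, dependence over $\R$ is equivalent to dependence over $\Z$.

\section{Setup for the counterexamples}

All three constructions are instances of the following proposition.

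\begin{prop}\label{prop_sign}
Let $S\subset\Z^d$ be finite, let $v\in\Z^d$, and let $m\ge0$ be an integer.
Suppose that
\begin{enumerate}
\item[(i)] $\sum_{n\in S}c_n(n-v)=0$ for some integers $c_n$ whose sum is odd;
\item[(ii)] for some $\xi\in\R^d$, we have $m<\xi\cdot(n-v)\le m+1$ for all
$n\in S$.
\end{enumerate}
Then for all $0<r<1/|S|$ and all $p\in(0,2m+2)\setminus2\N$,
\[
\Big\|e(v\cdot x)+r\sum_{n\in S}e(n\cdot x)\Big\|_p
<\Big\|e(v\cdot x)-r\sum_{n\in S}e(n\cdot x)\Big\|_p .
\]
\end{prop}

By (i) the set $S$ is non-empty, and by (ii) it does not contain $v$. So if
$S\cup\{v\}\subset\Ga$, the conclusion is \eqref{violation} for the sequence
equal to $1$ at $v$, to $-r$ on $S$, and to $0$ elsewhere.

\begin{proof}
Put $s=p/2$ and $g(x)=\sum_{n\in S}e((n-v)\cdot x)$. We must show that
$\|1+rg\|_p<\|1-rg\|_p$. For $j,k\ge0$, the integral
$N_{j,k}=\int_{[0,1]^d}g^j\,\overline{g}^{\,k}\,dx$ counts the solutions of
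\begin{equation}\label{sums}
t_1+\dots+t_j=t'_1+\dots+t'_k,\qquad t_i,t'_i\in S-v,
\end{equation}
where an empty sum is $0$. As $|rg|\le r|S|<1$, the binomial series for
$(1\pm rg)^s$ converges absolutely and uniformly. Multiplying it by its
conjugate and integrating gives
\[
\|1\pm rg\|_p^p=\sum_{j,k\ge0}\binom sj\binom sk(\pm r)^{j+k}N_{j,k}.
\]
Since $N_{j,k}=N_{k,j}$, it follows that
\begin{equation}\label{difference}
\|1-rg\|_p^p-\|1+rg\|_p^p
=-4\sum_{\substack{0\le j<k\\ k-j\text{ odd}}}\binom sj\binom sk r^{j+k}N_{j,k}.
\end{equation}
Moving the terms with $c_n<0$ to the other side of the relation in (i) produces
a solution of \eqref{sums} with $k-j$ odd. So at least one $N_{j,k}$ in
\eqref{difference} is positive.

Now consider any term of \eqref{difference} with $N_{j,k}>0$. Taking the inner
product of \eqref{sums} with $\xi$, we get from (ii) that
\[
(j+1)m\le km<j(m+1).
\]
Hence $j\ge m+1>s$. As $s$ is not an integer, $\binom sj\ne0$, and so
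\[
\binom sj\binom sk=\binom sj^{2}\,\prod_{i=j}^{k-1}\frac{s-i}{i+1}<0,
\]
because the product consists of an odd number of negative factors. Therefore
\eqref{difference} is positive.
\end{proof}

\section{Theorem \ref{thm_main}(b): the affinely dependent case}

Let $E$ be a minimal affinely dependent subset of $\Ga$; it has at most $d+2$
points. Choose integers $(c_n)_{n\in E}$ with greatest common divisor $1$ such
that
\[
\sum_{n\in E}c_n=0,\qquad\sum_{n\in E}c_n n=0 .
\]
The $c_n$ are not all even and their sum is zero, so there are two distinct
points $u,v\in E$ with $c_u$ and $c_v$ odd.

At least one of $u,v$ is a vertex of the convex hull of $E$. Otherwise all the
vertices would lie in $E\setminus\{u,v\}$, and $u$ would be a convex combination
of them. Then $E\setminus\{v\}$ would be affinely dependent, contrary to
minimality.

Say $v$ is a vertex, and let $S=E\setminus\{v\}$. Then
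$\sum_{n\in S}c_n(n-v)=0$, and $\sum_{n\in S}c_n=-c_v$ is odd, so (i) holds.
Since $v$ is a vertex, some $\xi\in\R^d$ satisfies $\xi\cdot(n-v)>0$ for all
$n\in S$, and a small positive multiple of $\xi$ satisfies (ii) with $m=0$.
Proposition~\ref{prop_sign}, with $r=1/(d+2)$, gives \eqref{violation} for every
$p\in(0,2)$. \qed

\medskip

The converse, part (a), is proved in \S\ref{sec_holds}, independently of the
next two sections.

\section{Theorem \ref{thm_infinite}: infinite sets}

Every subgroup of $\Z^{d+1}$ is finitely generated. So the group generated by
$\{\widetilde n:n\in\Ga\}$ is already generated by $\{\widetilde n:n\in S\}$ for
some finite $S\subset\Ga$. For each $v\in\Ga$ we can then write
$\widetilde v=\sum_{n\in S}c_n\widetilde n$ with $c_n\in\Z$. This says that
$\sum c_n=1$ and $\sum c_n(n-v)=0$, so (i) holds for every $v\in\Ga$.

Since $\Ga$ is unbounded, we may take $v\in\Ga$ with
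$|v|>(2m+1)\max_{n\in S}|n|$. For $\xi=-(m+\frac12)v/|v|^2$ and $n\in S$, we have
\[
\xi\cdot(n-v)=\Big(m+\frac12\Big)\Big(1-\frac{n\cdot v}{|v|^2}\Big)\in(m,m+1).
\]
Thus (ii) holds too, and Proposition~\ref{prop_sign} applies. \qed

\section{Theorem \ref{thm_moment}: points on the moment curve}

Take $v=0$ and $S=\{\ga(k),\dots,\ga(k+d)\}$. The coordinates of
$\widetilde\ga(t)=(1,t,\dots,t^d)$ are polynomials of degree at most $d$, so
their differences of order $d+1$ vanish:
\[
\sum_{i=0}^{d+1}(-1)^i\binom{d+1}{i}\widetilde\ga(t+i)=0 .
\]
Hence $\widetilde\ga(t)$ is an integer combination of
$\widetilde\ga(t+1),\dots,\widetilde\ga(t+d+1)$. Using this for
$t=k-1,k-2,\dots,0$ in turn, we find integers $c_i$ with
\[
\sum_{i=0}^d c_i\widetilde\ga(k+i)=\widetilde\ga(0)=(1,0,\dots,0),
\]
which gives (i). For (ii), let $\xi=(\frac{m+1}{k+d},0,\dots,0)$. Since $k>md$,
\[
m<\frac{(m+1)k}{k+d}\le\xi\cdot\ga(k+i)\le m+1\qquad(0\le i\le d).
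\]
Proposition~\ref{prop_sign} now gives the theorem. \qed

\section{Theorem \ref{thm_main}(a): when the strict majorant property holds}
\label{sec_holds}

Let $\Ga$ be affinely independent, hence finite, and let $p>0$. For
$a\in\C^\Ga$ set
\[
F(a)=\int_{[0,1]^d}\Big|\sum_{n\in\Ga}a_ne(n\cdot x)\Big|^p\,dx .
\]
For any $\alpha,\beta\in\C$, the function $z\mapsto|\alpha+\beta z|^p$ is
subharmonic: away from its zeros it is locally the modulus of a holomorphic
function, and at a zero the sub-mean value inequality is trivial. Integrating
the sub-mean value inequality over $x$, we see that the continuous function $F$
is subharmonic in each coordinate $a_n$.

Suppose that $|a_n|\le A_n$ for all $n$. By the maximum principle, we can move
the coordinates of $a$ one at a time to the circles $|z|=A_n$ without decreasing
$F$. Thus $F(a)\le F(b)$, where $b_n=A_ne(\theta_n)$ for some real $\theta_n$.
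The vectors $(1,n)$, $n\in\Ga$, are linearly independent, so there are $t\in\R$
and $y\in\R^d$ with $t+n\cdot y=\theta_n$ for all $n\in\Ga$. Then
\[
\sum_{n\in\Ga}b_ne(n\cdot x)=e(t)\sum_{n\in\Ga}A_ne(n\cdot(x+y)),
\]
and $F(b)=F(A)$ by periodicity. This proves \eqref{smp}, even for complex $a_n$,
and completes the proof of Theorem~\ref{thm_main}. \qed

\end{document}
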